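\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}{\noindent{\it Proof.}\ }{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\db}{\bar\partial}
\newcommand{\Dm}{\mathring{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{$L^2$ estimates and the relative index of CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Consider two relatively compact Stein domains $\Omega,\Omega'$ of dimension $n\ge1$ whose boundaries $X,X'$ are smooth and strictly pseudoconvex, and a contact diffeomorphism $f_0:X\to X'$ that respects the co-orientations. The Hardy space $\Ha\subset L^2(X)$ is the closure of the boundary values of the holomorphic functions smooth on $\bar\Omega$, and the Szeg\"o projector $S$ is the orthogonal projector onto it. Define $\Ha',S'$ in the same way.\footnote{The smooth positive densities on $X,X'$ are arbitrary. One can also work with CR distributions, as in \cite{BLTW}; the index is the same, by the regularity of elliptic Toeplitz operators \cite{BG}.} The operator
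$$
E_0:\Ha\to\Ha',\qquad E_0u=S'(u\circ f_0^{-1}),
$$
is Fredholm, and its index is Epstein's relative index \cite{E0}. The Atiyah--Weinstein formula, conjectured in \cite{W}, equates it with the difference of the Todd integrals of the two fillings. Special cases were settled in \cite{EM,LNT}. Epstein \cite{E} proved the general case with the extended Heisenberg calculus, Calder\'on projectors and tame Fredholm pairs. Boutet de Monvel, Leichtnam, Tang and Weinstein \cite{BLTW} gave a second proof, based on Toeplitz Fourier integral operators, contact embeddings and equivariant K-theory. The recent K-homological papers \cite{GvE,DGMR} treat the neighboring problems of the Toeplitz index and the contact degree, again with the Heisenberg calculus.

The proof given here needs no symbolic calculus and no description of the Szeg\"o kernel. Apart from textbook facts, it uses Kohn's solution of the $\db$-Neumann problem and the Atiyah--Singer theorem for Dirac operators on closed manifolds. It also reproves that $E_0$ is Fredholm.

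\medskip
Identify $X'$ with $X$. The index of $E_0$ is that of
$$
\cD u=\big((\db+\db^*)u,\ S'(u_0|_X)\big),
$$
where $u$ is an even form on $\Omega$ satisfying the $\db$-Neumann condition and $u_0$ is its component of degree $0$. If the two complex structures agreed near $X$, excision would compute this index at once. So we deform the first structure, through almost complex structures, until they do agree.

Two observations make this easy to control. First, one Hilbert space $W$ serves as domain for the whole deformation, and $\cD$ varies continuously in operator norm on it. Second, the projector $S'$ stays fixed, so Szeg\"o projectors for the intermediate structures are never needed. What remains is one a priori estimate. It follows by freezing coefficients, and comes down to the fact that two Gaussians are never orthogonal.

\medskip
The closest earlier work is \cite{E}. The boundary problem $\cD$ is an inhomogeneous form of Epstein's modified $\db$-Neumann problem, an idea for which he credits Lempert, and the passage to almost complex structures is also his. Dolbeault--Dirac operators on the fillings were proposed for this problem in \cite{W}, and had been used for the Toeplitz index in \cite{BDT}. The remark on Gaussians underlies the comparison of Szeg\"o projectors in \cite{BG,EM}. The half-space model, and norms built from selected vector fields, go back to \cite{FS,GS}. The contribution of this paper is the direct argument on the fixed space $W$, which replaces the microlocal analysis.

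\medskip
The model estimate is proved in \S\ref{model} and carried over to manifolds in \S\ref{bvp}. The index formula is stated and proved in \S\ref{rel}.

\section{Estimates on a half-space}\label{model}

We put $d=n-1$. The symbols $\|\cdot\|$ and $\la\,,\ra$ refer to $L^2$ of the interior, and a subscript $X$ refers to $L^2$ of the boundary. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the function being estimated.

\subsection{The model Dirac operator}

In this section $X=\R^{2d+1}$, with coordinates $(x,y,s)$ and contact form $\alpha=ds-y\cdot dx$. It is the boundary $r=0$ of the half-space $X\times[0,\infty)$. Set
$$
P_j=\partial_{x_j}+y_j\partial_s,\quad Q_j=\partial_{y_j},\quad T=\partial_s,\quad \tau=-iT,\quad L=\partial_r-iT,
$$
so that the $P_j,Q_j$ ($j\le d$) span $\ker\alpha$. The basic norm is
$$
\|u\|_W^2=\|u\|^2+\|u\|_X^2+\|Lu\|^2+\sum_{j\le d}\big(\|P_ju\|^2+\|Q_ju\|^2\big).
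$$
Since $L=\partial_r+\tau$ and $\tau$ is self-adjoint, integration by parts in $r$ gives
\begin{gather}
2\la\tau u,u\ra=\|u\|_X^2+2\re\la Lu,u\ra,\label{green}\\
\|Lu\|^2=\|\partial_ru\|^2+\|Tu\|^2=\|\bar Lu\|^2\quad\text{if }u|_X=0.\label{dir}
\end{gather}
Applying \eqref{dir} to $ru$, we get
\begin{equation}\label{rT}
\|rTu\|\le\|rLu\|+\|u\|.
\end{equation}

Let $Z_j=Q_j-iP_j$ for $j\le d$, and $Z_n=L$. The formal adjoint of $Z_j$ is $-\bar Z_j$. For $j,k\le d$ we have $[Z_j,Z_k^*]=2\tau\delta_{jk}$, and all other commutators of the $Z_j,\bar Z_k$ vanish. On $\Lambda\C^n$, let $e_j$ be exterior multiplication by the $j$-th basis vector and $\iota_j$ its adjoint. The model operator, acting on $\Lambda\C^n$-valued functions, is
$$
\Dm=\sum_{j\le n}(e_jZ_j-\iota_j\bar Z_j).
$$
We call $u$ a {\em Neumann form} if it is smooth, has compact support, and $\iota_nu=0$ on $X$. Its component of degree $0$ is denoted by $u_0$. By \eqref{dir}, $\|\Dm u\|\lesssim\|u\|_W$ for Neumann forms. The next lemma is the model case of the Morrey--Kohn estimate.

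\begin{Lemma}\label{MK}
For Neumann forms,
$$
\sum_{j\le n}\|Z_ju\|\lesssim\|\Dm u\|+\|u\|,\qquad
\|u\|_W\lesssim\|\Dm u\|+\|u_0\|_X+\|u\|.
$$
\end{Lemma}
\begin{Proof}
Write $\Dm=D_b+D_\perp$ with $D_\perp=e_nL-\iota_n\bar L$. The two terms anticommute, are symmetric on Neumann forms, and $D_b$ preserves Neumann forms. Hence $\re\la D_bu,D_\perp u\ra=0$. By \eqref{dir} applied to $\iota_nu$, we have $\|D_\perp u\|=\|Lu\|$. The commutation relations give $D_b^2=\sum_{j\le d}Z_j^*Z_j+2\tau\kappa$, where $\kappa=\sum_{j\le d}e_j\iota_j$. Applying \eqref{green} to $\kappa^{1/2}u$, we obtain
$$
\|\Dm u\|^2=\sum_{j\le n}\|Z_ju\|^2+\la\kappa u,u\ra_X+2\re\la Lu,\kappa u\ra.
$$
The last term is at most $\frac12\|Lu\|^2+C\|u\|^2$ in absolute value. On $X$, $\kappa$ multiplies each component of $u$ by its degree. Therefore
$$
\sum_{j\le n}\|Z_ju\|+\|u-u_0\|_X\lesssim\|\Dm u\|+\|u\|.
$$
The remaining derivatives are $\bar Z_ju$, $j\le d$. They are controlled by \eqref{green}, since $\|\bar Z_ju\|^2=\|Z_ju\|^2+2\la\tau u,u\ra$.
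\end{Proof}

\subsection{Gaussian projectors}

It remains to bound $\|u_0\|_X$. Take the Fourier transform in $(x,s)$, with dual variables $(\eta,\tau)$. For $\tau>0$ replace $y$ by $q=\tau^{-1/2}(\eta+\tau y)$. Then
$$
Q_j=\tau^{1/2}\partial_{q_j},\qquad P_j=i\tau^{1/2}q_j .
$$
Let $A$ be a complex symmetric $d\times d$ matrix with $\re A>0$. The fields
$$
Z_j^A=Q_j-i\sum_kA_{jk}P_k=\tau^{1/2}\big(\partial_{q_j}+(Aq)_j\big)
$$
annihilate the Gaussian $\varphi_A=c_Ae^{-Aq\cdot q/2}$, normalized in $L^2(dq)$. Define $\Pi_A$ to be the orthogonal projector onto $\varphi_A$ for each $(\eta,\tau)$ with $\tau>0$, and $0$ for $\tau\le0$.\footnote{If $d=0$, this is the projector onto positive frequencies.} It is an orthogonal projector in $L^2(X)$, and we let it act on each level of $r$. It commutes with $L$, and $Z_j^A\Pi_A=0$.

If $u$ is smooth with compact support, then all derivatives of $w=\Pi_Au$ are in $L^2$. Indeed, $\Pi_A$ commutes with $\partial_x,\partial_s,\partial_r$, and each $\partial_y$ costs a factor $\tau^{1/2}$. In the same way $\|P_jw\|^2+\|Q_jw\|^2\lesssim\la\tau w,w\ra$, so \eqref{green} gives
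\begin{equation}\label{PiW}
\|\Pi_Au\|_W\lesssim\|u\|_W .
\end{equation}

\begin{Proposition}\label{modelest}
For each $A$ as above, Neumann forms satisfy
$$
\|u\|_W\lesssim\|\Dm u\|+\|\Pi_Au_0\|_X+\|u\|.
$$
\end{Proposition}
\begin{Proof}
Let $I$ be the identity matrix and $v=(1-\Pi_I)u_0$. For $\tau>0$, the operator $\sum_{j\le d}Z_j^*Z_j$ is a harmonic oscillator. Its kernel is $\C\varphi_I$, and its other eigenvalues are at least $2\tau$. Frequencies $\tau\le0$ contribute nothing positive to $\la\tau v,v\ra$, so $2\la\tau v,v\ra\le\sum_{j\le d}\|Z_ju_0\|^2$. By \eqref{green} and Lemma~\ref{MK},
$$
\|v\|_X^2\le\sum_{j\le d}\|Z_ju_0\|^2+2\|Lu_0\|\,\|u_0\|\lesssim\|\Dm u\|^2+\|u\|^2 .
$$
The number $c=|\la\varphi_I,\varphi_A\ra|$ is a nonzero multiple of $|\det(I+A)|^{-1/2}$, so $0<c\le1$. Since $\|\Pi_A\Pi_Iu_0\|_X=c\|\Pi_Iu_0\|_X$, we get
$$
c\|u_0\|_X\le\|\Pi_Au_0\|_X+2\|v\|_X .
$$
Insert this in the second inequality of Lemma~\ref{MK}.
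\end{Proof}

\section{Boundary problems}\label{bvp}

Let $M$ be a compact $2n$-manifold whose boundary $X$ carries a contact form $\alpha$, with kernel $\xi$ and Reeb field $T$. Fix a collar with normal coordinate $r\ge0$, and put $L=\partial_r-iT$ there. By Darboux's theorem, each $p\in X$ is the origin of a chart in which these data are those of \S\ref{model}. We denote by $B_\delta$ the half-ball of radius $\delta$ in such a chart. Constants are independent of $\delta$ unless written $C_\delta$.

\subsection{The norm $W$}

Let $\cV$ be the module of smooth complex vector fields on $M$ whose values along $X$ lie in $\C\xi+\C L$. In a Darboux chart it is generated by $P_j,Q_j,L$ and $rT$. Choose finitely many generators $V_k$ of $\cV$. For sections of a Hermitian bundle with connection, set
$$
\|u\|_W^2=\|u\|^2+\|u\|_X^2+\sum_k\|\nabla_{V_k}u\|^2 .
$$
All choices give equivalent norms. On sections supported in a fixed compact subset of the interior this is the $H^1$ norm. In a Darboux chart it is equivalent to the norm of \S\ref{model}, by \eqref{rT}.

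\begin{Lemma}\label{Wlem}
{\rm(a)} The completion of the smooth sections for $\|\cdot\|_W$ embeds compactly in $L^2$.

{\rm(b)} If $V\in\cV$ vanishes at $p\in X$, then $\|Vu\|\lesssim\delta\|u\|_W+\|u\|$ for functions $u$ supported in $B_\delta$.
\end{Lemma}
\begin{Proof}
(a) The map to $L^2$ is injective. Indeed, $u$ determines its derivatives as distributions, and then determines its boundary value through Green's formula for $L$.

For $u$ supported in a Darboux chart, write $u=u_++u_-$ according to the sign of $\tau$. Denoting the $L^2$ norm on the level $r$ by a subscript, we have
$$
\tfrac{d}{dr}\|u_\pm\|_r^2=2\re\la Lu_\pm,u_\pm\ra_r-2\la\tau u_\pm,u_\pm\ra_r .
$$
Integrating from $0$ for $u_+$ and from $\infty$ for $u_-$ gives $\|u\|_r^2\le\|u\|_X^2+2\|Lu\|\,\|u\|$. So the layer $r<\epsilon$ contributes at most $C\epsilon\|u\|_W^2$ to $\|u\|^2$. Rellich's theorem applies outside this layer.

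(b) The coefficients of $P_j,Q_j,L$ in $V$ are $O(\delta)$ on $B_\delta$, and the term in $rT$ is covered by \eqref{rT}.
\end{Proof}

\subsection{Dirac operators}

\begin{Definition}
An almost complex structure $J$ with a Hermitian metric is {\em admissible} if, along $X$, we have $JT=\partial_r$ and $J\xi=\xi$, and the metric is the orthogonal sum of $\frac12(dr^2+\alpha^2)$ on the span of $\partial_r,T$ and of $\frac12d\alpha(\cdot,J\cdot)$ on $\xi$.
\end{Definition}
In particular $d\alpha(\cdot,J\cdot)$ must be symmetric and positive on $\xi$. Along $X$, $L$ is a unit vector of type $(0,1)$.

Let $\db$ be the part of $d$ that maps $(0,q)$-forms to $(0,q+1)$-forms, and let $D=\db+\db^*$, with the formal adjoint. A {\em Neumann form} is now a smooth form of type $(0,*)$ whose contraction with $L$ vanishes on $X$; this is the usual $\db$-Neumann condition. We denote by $W$ the completion of the even Neumann forms for $\|\cdot\|_W$, and by $L^2_{\rm odd}$ the space of square integrable odd forms.

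Linear symplectic maps of $(x,y)$ lift to automorphisms of $\alpha$ in the model. So we can choose the Darboux chart at $p$ with $JP_j=Q_j$ at $p$. Then $T^{0,1}$ has a local unitary frame $Y_1,\dots,Y_n$ with $Y_j=Z_j$ at $p$ and $Y_n=L$ along $X$. For $j\le d$, orthogonality forces $Y_j\in\C\xi$ along $X$. In the dual frame,
\begin{equation}\label{Dloc}
D=\sum_{j\le n}(e_jY_j-\iota_j\bar Y_j)+\text{terms of order }0 .
\end{equation}
All the fields $Y_j-Z_j$ and $\bar Y_j-\bar Z_j$ belong to $\cV$ and vanish at $p$. It follows that $D:W\to L^2_{\rm odd}$ is bounded. By Lemma~\ref{Wlem}(b), Neumann forms supported in $B_\delta$ satisfy
\begin{equation}\label{freeze}
\|(D-\Dm)u\|\lesssim\delta\|u\|_W+\|u\| .
\end{equation}

\subsection{The main estimate}

Let $J'$ be a second admissible structure, which need only be defined on the collar, and let $\db'$ be its Cauchy--Riemann operator. Let $S'$ be an orthogonal projector in $L^2(X,dv)$, for a smooth positive density $dv$, with range $\Ha'$. We apply $S'$ to functions on $M$ by first restricting them to $X$.

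\begin{Definition}\label{sub}
$S'$ is {\em subordinate} to $J'$ if

{\rm(i)} $\|(1-S')h\|_X\lesssim\|\db'h\|$ for smooth functions $h$ with compact support in the collar;

{\rm(ii)} $[S',\psi]$ is compact for every $\psi\in C^\infty(X)$.
\end{Definition}

\begin{Theorem}\label{semi}
If $J$ and $J'$ are admissible and $S'$ is subordinate to $J'$, then
$$
\cD:W\to L^2_{\rm odd}\oplus\Ha',\qquad \cD u=(Du,S'u_0),
$$
has finite dimensional kernel and closed range.
\end{Theorem}
\begin{Proof}
Fix $p\in X$ and a chart as in \eqref{Dloc}. We first show that, for small $\delta$, Neumann forms supported in $B_\delta$ satisfy
\begin{equation}\label{local}
\|u\|_W\le C_\delta\big(\|Du\|+\|S'u_0\|_X+\|u\|\big).
\end{equation}

The vectors of type $(0,1)$ for $J'$ in $\C\xi_p$ form a Lagrangian subspace on which $i\,d\alpha(Z,\bar Z)$ is positive definite. This subspace meets the span of the $P_j$ only in $0$, so it has a basis of the form $Z_j^A$. The Lagrangian condition says that $A$ is symmetric, and positivity says that $\re A>0$.

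Choose a real $\chi\in C_c^\infty(B_{2\delta})$, bounded independently of $\delta$, with $\chi\,dv=dx\,dy\,ds$ on $X\cap B_\delta$. We test $u_0$ against the function
$$
h=\chi\,\Pi_Au_0 .
$$
By \eqref{PiW}, $\|h\|_W\le C\|u\|_W+C_\delta\|u\|$, and clearly $\|h\|_X\lesssim\|u\|_W$. The bundle $T^{0,1}_{J'}$ has a local frame in $\cV$ that equals $Z_1^A,\dots,Z_d^A,L$ at $p$. Since $Z_j^A\Pi_A=0$ and $L\Pi_A=\Pi_AL$, Lemma~\ref{Wlem}(b) gives
$$
\|\db'h\|\le C\|Lu\|+C\delta\|u\|_W+C_\delta\|u\| .
$$
On the other hand, by the choice of $\chi$ and by (i),
\begin{align*}
\int_X|\Pi_Au_0|^2\,dx\,dy\,ds&=\int_Xu_0\bar h\,dv
=\int_X(S'u_0)\,\bar h\,dv+\int_Xu_0\,\overline{(1-S')h}\,dv\\
&\lesssim\|u\|_W\big(\|S'u_0\|_X+\|\db'h\|\big).
\end{align*}
Square the inequality of Proposition~\ref{modelest}, insert these two bounds, use $\|\Dm u\|+\|u\|\lesssim\|u\|_W$, and divide by $\|u\|_W$. The result is
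$$
\|u\|_W\le C\big(\|\Dm u\|+\|Lu\|+\|S'u_0\|_X+\delta\|u\|_W\big)+C_\delta\|u\| .
$$
Lemma~\ref{MK} removes the term $\|Lu\|$, and \eqref{freeze} replaces $\Dm$ by $D$. For small $\delta$ the term $C\delta\|u\|_W$ is absorbed on the left, which proves \eqref{local}.

In the interior the same estimate holds because $D$ is elliptic. A finite partition of unity $(\psi_k)$ therefore gives, for all $u\in W$,
$$
\|u\|_W\lesssim\|\cD u\|+\|u\|+\sum_k\|[S',\psi_k]u_0\|_X .
$$
The last terms are norms of compact operators applied to $u$, by Lemma~\ref{Wlem}(a) and (ii). Such an inequality implies that the kernel is finite dimensional and the range closed.
\end{Proof}

\section{Relative index}\label{rel}

We return to $\Omega,\Omega'$, with their complex structures $J,J'$. Extend $f_0$ to a diffeomorphism $f$ of collars and use it to identify them. Let $\alpha$ be a contact form for which $d\alpha(\cdot,J\cdot)$ and $d\alpha(\cdot,J'\cdot)$ are positive on $\xi=\ker\alpha$.

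Near $X$ put $G=-J'J$. Along $X$, $G$ preserves $\xi$. There it is symplectic, and it is symmetric and positive for the metric $d\alpha(\cdot,J\cdot)$. On the plane $T\bar\Omega/\xi$ the two structures define the same orientation, so $G$ has positive eigenvalues there as well. Hence the principal powers $G^t$ are defined and smooth near $X$, and along $X$ they act symplectically on $\xi$. From $JG=G^{-1}J$ we get
$$
G^{1/2}JG^{-1/2}=GJ=J' .
$$
Thus $G^{1/2}$ identifies the complex bundles $T\Omega$ and $T\Omega'$ near $X$; this is the identification used in \cite{W}. Choose unitary connections $\nabla,\nabla'$ on these bundles, smooth up to the boundary, that correspond under $G^{1/2}$ near $X$. Their Todd forms $\nu,\nu'$ then agree near $X$.\footnote{This is the meaning of ``representatives of the Todd classes that agree near the boundary''. Some such convention is needed, because every form of top degree on $\bar\Omega$ is exact.}

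\begin{Theorem}\label{main}
The operator $E_0$ is Fredholm, and
$$
\Index E_0=\int_\Omega\nu-\int_{\Omega'}\nu' .
$$
\end{Theorem}

The right side is the Todd number of the bundle obtained by gluing $T\Omega$ to $T\Omega'$ over the closed oriented manifold $\Omega\cup_X(-\Omega')$. So it does not depend on the connections. It does not depend on $f$ either, since the possible differentials of $f$ along $X$ form a convex set. In \cite{BLTW} the map $f$ is taken symplectic. In that case $G^{t/2}$ is a path of symplectic automorphisms, so our gluing is homotopic to theirs, and Theorem~\ref{main} is \cite[Theorem~8]{BLTW}.

For the proof we choose the collars so that, along $X$, $\partial_r=JT$ in $\bar\Omega$ and $\partial_r=J'T$ in $\bar\Omega'$. These vectors point inwards, by pseudoconvexity. We take $f$ to be the identity in collar coordinates. With suitable metrics, $J$ and $J'$ are then admissible.

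\subsection{Holomorphic setting}\label{holo}

We use Kohn's theorem in the following form \cite[Chapters III and IV]{FK}. Let $\bar\Omega$ carry any Hermitian metric, and let $q\ge1$. As $\Omega$ is Stein, there are no nonzero harmonic $(0,q)$-forms, and:
\begin{itemize}
\item Neumann $(0,q)$-forms satisfy $\|u\|\lesssim\|\db u\|+\|\db^*u\|$.
\item For each smooth $(0,q)$-form $\beta$ there is a form $N\beta$ such that $N\beta$ and $\db N\beta$ are Neumann forms and $D^2N\beta=\beta$. One has $\|N\beta\|_{H^1}\lesssim\|\beta\|$, and $\db N\beta=0$ if $\db\beta=0$.
\end{itemize}
We also recall that holomorphic extension $\Ha\to L^2(\Omega)$ is compact. It is the restriction of the Poisson operator of $\db^*\db$, which maps $L^2(X)$ to $H^{1/2}(\Omega)$.

The boundary estimate in the next lemma is known (compare \cite{BC}); we include the short proof.

\begin{Lemma}\label{szego}
Every $u\in C^\infty(\bar\Omega)$ can be written $u=h+w$, with $h\in C^\infty(\bar\Omega)$ holomorphic and $\|w\|+\|w\|_X\lesssim\|\db u\|$. The projector $S$ is subordinate to $J$.
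\end{Lemma}
\begin{Proof}
Put $g=N\db u$ and $w=\db^*g$. Then $\db w=\db u$ and $\|w\|\lesssim\|g\|_{H^1}\lesssim\|\db u\|$. Extend $T$ to a real field on $\bar\Omega$. The field $JT-iT$ is of type $(0,1)$, so the divergence theorem for $|w|^2JT$ gives
$$
\|w\|_X^2\lesssim|\la Tw,w\ra|+\|\db w\|\,\|w\|+\|w\|^2 .
$$
Since $g$ is a Neumann form, $\la Tw,w\ra=\la\db Tw,g\ra$. Now $\db Tw$ equals $\nabla_T\db w$ plus a first order operator applied to $w$. Every vector field is the sum of a field tangent to $X$ and a multiple of $JT-iT$. Hence $\db Tw$ is a combination of $w$, $\db w$ and their tangential first derivatives. Moving these derivatives onto $g$ produces no boundary terms, so
$$
|\la Tw,w\ra|\lesssim(\|w\|+\|\db w\|)\,\|g\|_{H^1}\lesssim\|\db u\|^2 .
$$
This proves the first assertion. It also proves Definition~\ref{sub}(i), because $(1-S)u=(1-S)w$.

For $\psi\in C^\infty(\bar\Omega)$ and $h$ smooth and holomorphic, we now have $\|(1-S)\psi h\|_X\lesssim\|h\,\db\psi\|\lesssim\|h\|$. Thus $(1-S)\psi S$ is compact. Replacing $\psi$ by $\bar\psi$ and taking adjoints shows that $S\psi(1-S)$ is compact too, which gives (ii).
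\end{Proof}

\begin{Proposition}\label{iso}
The map $\cB u=(Du,Su_0)$ is an isomorphism from $W$ onto $L^2_{\rm odd}\oplus\Ha$.
\end{Proposition}
\begin{Proof}
The range is closed, by Theorem~\ref{semi} with $J'=J$. It contains $(0,h|_X)$ for every smooth holomorphic $h$, and hence contains $0\oplus\Ha$. For a smooth odd form $\beta$, the even Neumann form $u=DN\beta$ satisfies $Du=\beta$. So $\cB$ is onto.

For Neumann forms, $\db^2=0$ gives $\|Du\|^2=\|\db u\|^2+\|\db^*u\|^2$. Hence $\|u-u_0\|+\|\db u_0\|\lesssim\|Du\|$. Writing $u_0=h+w$ as in Lemma~\ref{szego}, we have $\|h\|\lesssim\|h\|_X=\|Su_0-Sw\|_X$. Altogether $\|u\|\lesssim\|\cB u\|$. This extends to $W$ by continuity, so $\cB$ is injective.
\end{Proof}

Both results apply equally to $\Omega'$. So $S'$ is subordinate to $J'$, and we have an isomorphism $\cB':W'\to L^2_{\rm odd}(\Omega')\oplus\Ha'$. On $\Omega$, consider $\cD_0u=(Du,S'u_0)$. Since $\cB^{-1}(0,h)$ is the holomorphic extension of $h$,
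\begin{equation}\label{tri}
\cD_0\cB^{-1}=\begin{pmatrix}1&0\\ *&E_0\end{pmatrix}:\ L^2_{\rm odd}\oplus\Ha\to L^2_{\rm odd}\oplus\Ha' .
\end{equation}
Thus $E_0$ is Fredholm if and only if $\cD_0$ is, and their indices are then equal.

\subsection{Deformation}

Let $\theta(r)$ be a cutoff function equal to $1$ near $X$ and supported where the powers of $G$ are defined. For $0\le t\le1$ put $\Psi_t=G^{t\theta/2}$, extended by the identity to all of $\bar\Omega$. Along $X$, $\Psi_t$ fixes $T$ and $\partial_r$ and acts symplectically on $\xi$. Transporting $J$ and its metric by $\Psi_t$ therefore gives admissible structures $J_t$, with $J_0=J$ and with $J_1=J'$ near $X$. We choose the metric of $\Omega'$ to agree with that of $J_1$ near $X$.

Use $\Psi_t$ to identify the $(0,*)$-forms of $J_t$ with those of $J$. This preserves degrees and the Neumann condition, so the space $W$ does not change. The operator $D_t$ of $J_t$ is given by \eqref{Dloc} with $\Psi_tY_j$ in place of $Y_j$, and with terms of order $0$ that are smooth in $t$.

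Along $X$, the range of $\Psi_t-1$ lies in $\xi$. Hence $(\Psi_t-1)Y_j$ and $(\Psi_t-1)\bar Y_j$ are smooth families in $\cV$, and
$$
\cD_t:W\to L^2_{\rm odd}\oplus\Ha',\qquad\cD_tu=(D_tu,S'u_0),
$$
is continuous in operator norm. By Theorem~\ref{semi}, every $\cD_t$ has finite dimensional kernel and closed range. The index of such operators, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant \cite[IV.5.17]{K}. Together with \eqref{tri}, this gives
\begin{equation}\label{deform}
\Index E_0=\Index\cD_0=\Index\cD_1 .
\end{equation}

\subsection{Index}

We finish by excision, as in Gromov and Lawson \cite{GL}; the rotation below is the one used in \cite{Bu}.

The double $\widehat\Omega'=\bar\Omega'\cup K$ is a closed Spin$^c$ manifold \cite[Chapter~9]{BW}. The operator $D'=\db'+\db'^*$ extends to an operator $\widehat D'$ of Dirac type on it, from even to odd spinors. Now $(\bar\Omega,J_1)$ and $(\bar\Omega',J')$ agree, with their metrics, on a collar $r<\epsilon$. So the same piece $K$ closes up $\bar\Omega$ to a Spin$^c$ manifold $\widehat\Omega$. It carries an operator $\widehat D$ equal to $D_1$ on $\Omega$ and to $\widehat D'$ near $K$.

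Choose real smooth functions $a(r),b(r)$ with $a^2+b^2=1$, with $(a,b)=(1,0)$ near $r=0$, and with $(a,b)=(0,1)$ for $r\ge\epsilon/2$. Extend them by these constant values to $K$ and to the rest of $\Omega$ and $\Omega'$. For sections $u$ on $\bar\Omega$ and $v$ on $\widehat\Omega'$, set
$$
R(u,v)=(au+bv,\ bu-av).
$$
The first component is a section on $\bar\Omega'$ and the second is a section on $\widehat\Omega$. The same formula defines $R^{-1}$. Thus $R$ is an isomorphism
$$
W\oplus H^1(\widehat\Omega')\to W'\oplus H^1(\widehat\Omega),
$$
and likewise between the $L^2$ spaces of odd spinors. It does not alter $u$ near $X$. If we let it act as the identity on $\Ha'$, it intertwines $\cD_1\oplus\widehat D'$ with $\cB'\oplus\widehat D$ up to commutators of the Dirac operators with $a$ and $b$. These commutators have order $0$, so they are compact. Since $\cB'$ is invertible, $\cD_1$ is Fredholm and
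\begin{equation}\label{exc}
\Index\cD_1=\Index\widehat D-\Index\widehat D' .
\end{equation}

By the Atiyah--Singer theorem \cite{AS}, \cite[Appendix~D]{LM}, each index on the right is the integral of $\hat A\,e^{c_1/2}$ over the corresponding closed manifold. Here $\hat A$ is computed from any connection on the tangent bundle, and $c_1$ from any connection on the determinant line of the Spin$^c$ structure. Over $\Omega'$ use the connections induced by $\nabla'$. Over $\Omega$ use those induced by $\Psi_1\nabla\Psi_1^{-1}$, which equals $\nabla'$ near $X$. Use the same extension over $K$ in both cases.

For a unitary connection on a complex bundle, $\hat A\,e^{c_1/2}$ is the Todd form. So the integrand is $\nu$ on $\Omega$ and $\nu'$ on $\Omega'$, and the two integrals over $K$ cancel. By \eqref{deform} and \eqref{exc},
$$
\Index E_0=\int_\Omega\nu-\int_{\Omega'}\nu' .
$$
This proves Theorem~\ref{main}.

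\subsection{Final remarks}

1) The Stein hypothesis served only to exclude harmonic forms in \S\ref{holo}. For connected strictly pseudoconvex domains in arbitrary complex manifolds, the harmonic spaces $\mathcal H^{0,q}$, $q\ge1$, are finite dimensional, and Lemma~\ref{szego} holds with the same proof. The kernel and cokernel of $\cB$ are the even and odd harmonic forms of positive degree. Put $e(\Omega)=\sum_{q\ge1}(-1)^q\dim\mathcal H^{0,q}$. Then $\Index\cD_0=\Index E_0+e(\Omega)$ and $\Index\cB'=e(\Omega')$, and we recover Epstein's formula \cite{E}:
$$
\Index E_0=\int_\Omega\nu-\int_{\Omega'}\nu'-e(\Omega)+e(\Omega').
$$

\medskip\noindent
2) Let $F,F'$ be holomorphic vector bundles near the closures of the Stein domains $\Omega,\Omega'$, identified over the collar by a smooth isomorphism. In a local trivialization, twisting by these bundles changes $D$ and $\db'$ only by terms of order $0$. The proof therefore applies to the Hardy spaces of $F$ and $F'$. Their relative index is $\int_\Omega\nu\wedge\mathrm{ch}F-\int_{\Omega'}\nu'\wedge\mathrm{ch}F'$, where the Chern forms come from connections that agree near $X$.

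\end{document}
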